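\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\sS}{\mathsf S}
\newcommand{\sC}{\mathsf C}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Gorenstein flat modules and countable presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a countably coherent ring, every Gorenstein flat module is a direct limit of countably presented Gorenstein flat modules, and every projectively coresolved Gorenstein flat (PGF) module is filtered by countably presented PGF modules. We show that both assertions fail over arbitrary rings, and that no larger cardinal can replace $\aleph_0$ in them. For every infinite cardinal $\lambda$, we construct a commutative ring of cardinality $\lambda$ and a PGF module which cannot be obtained by direct limits, extensions, and direct summands from Gorenstein flat modules with fewer than $\lambda$ generators and relations. The analogous assertions for flatly coresolved modules and for modules of finite flat dimension fail as well. On the other hand, the first two assertions hold, with no coherence assumption, for left modules over any ring of finite right self-injective dimension.
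\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\setcounter{subsection}{-1}

\subsection{{}} \label{intro-known}
Projective modules are direct sums of countably generated ones~\cite{Kap}, and flat modules are direct limits of finitely generated free ones. The cardinal bounds in these theorems do not depend on the ring. This paper is about the question whether the same is true in Gorenstein homological algebra.

Let $R$ be a ring. We call a complex $F$ of flat left $R$-modules \emph{Inj-acyclic} if $E\ot_RF$ is acyclic for every injective right $R$-module $E$. A complex of flat modules which is both acyclic and Inj-acyclic is \emph{F-totally acyclic}, and its modules of cycles are \emph{Gorenstein flat}. When the terms of the complex are projective, the modules of cycles are called \emph{projectively coresolved Gorenstein flat}, or \emph{PGF}. All PGF modules are Gorenstein projective~\cite[Theorem~4.4]{SS}.

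Suppose that $R$ is left \emph{countably coherent}, that is, its finitely generated left ideals are countably presented. Then the following results are available:
\begin{enumerate}
\item every PGF module is filtered by countably presented PGF modules (\v Saroch and \v S\v tov\'\i\v cek~\cite[Theorem~4.9]{SS}; see~\cite{EIJ} for the earlier case of Gorenstein rings);
\item every Gorenstein flat module is a direct limit of countably presented Gorenstein flat modules (Positselski~\cite{Pres}, based on~\cite{SS});
\item every module with a coresolution by flat modules is a direct limit of countably presented modules with such coresolutions~\cite{Pres};
\item every module of flat dimension at most $n$ is a direct limit of countably presented modules of flat dimension at most $n$~\cite{Pres}.
\end{enumerate}
Item~(1) has a version for any infinite cardinal $\lambda$: over a $\lambda$-coherent ring, the filtration can be chosen with $\lambda$-presented factors.

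In~\cite{Pres}, items~(2--4) are presented as instances of a general principle, by which objects built from flat modules should be direct limits of countably presented objects of the same kind. Parts of the theory are known to need no assumption on the ring. For example, Stergiopoulou~\cite[Proposition~3.1]{Ste} has shown that a countably presented Gorenstein flat module always has a coresolution by countably presented flat modules with Gorenstein flat cokernels. As far as we know, it has remained open whether (1--4) hold over all rings.

\subsection{{}} \label{intro-A}
Our main theorem gives a negative answer for (1--3). Given an infinite cardinal $\lambda$, we call a module \emph{$\lambda$-small} if it has a presentation with fewer than $\lambda$ generators and fewer than $\lambda$ relations. So the $\aleph_1$-small modules are the countably presented ones.

\begin{thma}
For every infinite cardinal $\lambda$, there exist a commutative ring $R$ of cardinality $\lambda$, an F-totally acyclic complex of projective $R$-modules $G$, and a module of cycles $M$ of $G$ with the following properties. \par
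\textup{(a)} There is an $R$-module $W$ such that $\Tor_1^R(W,M)\ne0$, while $\Tor_1^R(W,M')=0$ for all $\lambda$-small Gorenstein flat modules $M'$. Consequently, the PGF module $M$ lies outside the closure of the class of $\lambda$-small Gorenstein flat modules under direct limits, extensions, and direct summands. In particular, it is not filtered by such modules. \par
\textup{(b)} The module $M$ is not a direct limit of $\lambda$-small modules embeddable into flat modules. \par
\textup{(c)} The complex $G$ is not a direct limit of acyclic complexes with $\lambda$-small terms.
\end{thma}

A ring of cardinality $\lambda$ is $\lambda$-coherent. So the theorem also shows that the cardinal bound of \v Saroch and \v S\v tov\'\i\v cek is optimal for every $\lambda$, even for commutative rings.

The ring is a trivial extension $R=\Lambda\ltimes N^{(\lambda)}$, with $\Lambda$ and $N$ countable. A $\lambda$-small presentation misses one of the copies of $N$, and this forces $N\ot_R{-}$ to preserve acyclicity of complexes with $\lambda$-small terms. The work lies in finding an F-totally acyclic complex $G$ for which $N\ot_RG$ is \emph{not} acyclic.

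We begin with a periodic complex of free modules of rank two which is Inj-acyclic but not acyclic. Such a complex exists because a square-zero matrix and its transpose can act very differently on a module. We arrange for its homology to be annihilated by an infinite regular sequence. It can then be killed by taking a cone, with no loss of Inj-acyclicity.

\subsection{{}} \label{intro-B}
Item~(4) fails for a simpler reason.

\begin{thmb}
For every infinite cardinal $\lambda$, there exist a commutative ring of cardinality $\lambda$ and a simple module of flat dimension one over it which is not a direct limit of $\lambda$-small modules of finite flat dimension.
\end{thmb}

\subsection{{}} \label{intro-C}
Inj-acyclic complexes which are not acyclic are the only obstruction to (1) and~(2).

\begin{thmc}
Let $R$ be a ring over which every Inj-acyclic complex of projective left modules is acyclic. This holds, in particular, if the right $R$-module $R$ has finite injective dimension. Then \par
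\textup{(a)} every PGF left $R$-module is filtered by countably presented PGF modules; \par
\textup{(b)} every Gorenstein flat left $R$-module is an $\aleph_1$-direct limit of countably presented Gorenstein flat modules.
\end{thmc}

Here an \emph{$\aleph_1$-direct limit} is indexed by a poset in which all countable subsets have upper bounds. Theorem~C applies to rings which are not countably coherent; see Remark~\ref{noncoherent-remark}.

\subsection{{}}
Section~\ref{small-secn} deals with small modules over trivial extensions. The ring $\Lambda$ and the module $N$ are constructed in Section~\ref{matrix-secn}, and Theorem~A is proved in Section~\ref{complex-secn}. Theorems~B and~C are proved in Sections~\ref{flat-dim-secn} and~\ref{positive-secn}.

A module is \emph{filtered} by a class of modules if it is the union of a continuous well-ordered chain of submodules, starting from zero, whose successive quotients belong to the class. Throughout the paper, $k$ is a countable field and $\lambda$ is an infinite cardinal. Our negative results concern the size of presentations. We make no claim about filtrations whose factors are only required to be countably generated.

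\section{Small Modules over Trivial Extensions} \label{small-secn}

Let $\Lambda$ be a commutative ring and $N$ be a $\Lambda$-module. Put
$$
R=\Lambda\ltimes N^{(\lambda)}.
$$
So $R=\Lambda\oplus\bigoplus_{\alpha<\lambda}N$, and the sum of the copies of $N$ is an ideal with zero square. We view $\Lambda$-modules as $R$-modules via the projection $R\rarrow\Lambda$.

For $\alpha<\lambda$, let $\iota_\alpha\colon N\rarrow R$ and $\pi_\alpha\colon R\rarrow N$ be the inclusion of, and the projection onto, the copy of $N$ with index $\alpha$. The map $\iota_\alpha$ is $R$-linear. The map $\pi_\alpha$ is a derivation:
\begin{equation} \label{derivation}
\pi_\alpha(rs)=\pi_\alpha(r)s+r\pi_\alpha(s)\qquad\text{for all }r,s\in R.
\end{equation}

\begin{prop} \label{small-prop}
Let $f\colon M\rarrow F$ be a monomorphism of $R$-modules with $M$ $\lambda$-small. Then the map $N\ot_RM\rarrow N\ot_RF$ is injective.
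\end{prop}

\begin{proof}
Present $M$ by generators $m_z$, $z\in Z$, and relations $\sum_z\rho_{yz}m_z=0$, $y\in Y$, with $|Y|<\lambda$. Each relation involves finitely many copies of $N$. Hence there is an index $\alpha$ such that $\pi_\alpha(\rho_{yz})=0$ for all $y$ and $z$.

Let $\xi=\sum_zn_z\ot m_z$ be an element of $N\ot_RM$ which vanishes in $N\ot_RF$. The map $\iota_\alpha$ induces a natural transformation from $N\ot_R{-}$ to the identity functor. So $f$ annihilates the element $\sum_z\iota_\alpha(n_z)m_z\in M$, and this element is zero. Thus there are $r_y\in R$, almost all zero, such that
$$
\iota_\alpha(n_z)=\sum\nolimits_yr_y\rho_{yz}\qquad\text{for all }z\in Z.
$$
Applying $\pi_\alpha$ and using~\eqref{derivation}, we obtain $n_z=\sum_y\pi_\alpha(r_y)\rho_{yz}$. Therefore
$$
\xi=\sum\nolimits_y\pi_\alpha(r_y)\ot\Bigl(\sum\nolimits_z\rho_{yz}m_z\Bigr)=0. \qedhere
$$
\end{proof}

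Fix an embedding of $N$ into an injective $R$-module $J$. For any $R$-module $M$, put
$$
\Theta(M)=\ker(N\ot_RM\rarrow J\ot_RM).
$$
The functor $\Theta$ preserves direct limits.

\begin{cor} \label{small-cor}
\textup{(a)} If $M$ is a $\lambda$-small submodule of a flat $R$-module, then $\Theta(M)=0$. \par
\textup{(b)} If $F$ is an acyclic complex of $\lambda$-small $R$-modules, then $N\ot_RF$ is acyclic.
\end{cor}

\begin{proof}
Part~(a): let $M\subset F$ with $F$ flat. Both maps in $N\ot_RM\rarrow N\ot_RF\rarrow J\ot_RF$ are injective, and their composition factors through $J\ot_RM$.

Part~(b): the module $C_n=\coker(F_{n+1}\to F_n)$ is $\lambda$-small and embeds into $F_{n-1}$. By right exactness of the tensor product,
\begin{equation} \label{homology-as-kernel}
H_n(N\ot_RF)=\ker(N\ot_RC_n\rarrow N\ot_RF_{n-1}).
\end{equation}
This kernel vanishes by Proposition~\ref{small-prop}.
\end{proof}

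\section{A Square-Zero Matrix and Its Transpose} \label{matrix-secn}

Consider the commutative graded algebra and the matrix
$$
S=k[a,b,c,d]\big/\bigl(a^2,\,b^2,\,c^2,\,d^2,\,bc,\,(a+d)b,\,(a+d)c\bigr),
\qquad
A=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
$$
This algebra belongs to a family studied by Gasharov and Peeva~\cite{GP}. Complexes given by matrices of this kind were used by Jorgensen and \c Sega~\cite{JS}. We check directly the facts that we need.

The relations imply $A^2=0$, and hence $(A^t)^2=0$ for the transpose $A^t$. Given an $S$-module $Y$, let both matrices act on the module of columns $Y^2$, and put
$$
h(Y)=\ker A/\operatorname{im}A,\qquad h'(Y)=\ker A^t/\operatorname{im}A^t.
$$
The functors $h$ and $h'$ preserve direct sums.

\begin{lem} \label{exactness-lemma}
The functors $h$ and $h'$ vanish on free $S$-modules and on injective $S$-modules.
\end{lem}

\begin{proof}
The component $S_2$ has the basis $ab$, $ac$, $ad$, and we have $db=-ab$ and $dc=-ac$. Each of the three basis elements is annihilated by all four variables. So $S_3=0$ and $\dim_kS=8$.

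Let $u=(a,c)$ and $v=(b,d)$ be the columns of $A$. The six elements
\begin{gather*}
au=(0,ac),\qquad bu=(ab,0),\qquad cu=(ac,0),\\
du=(ad,-ac),\qquad av=(ab,ad),\qquad bv=(0,-ab)
\end{gather*}
form a basis of $S_2\oplus S_2$. Thus the image of $A$ in $S^2$ has dimension $2+6=8$. As $\dim_kS^2=16$, it follows that $h(S)=0$. The automorphism of $S$ interchanging $b$ and $c$ takes $A$ to $A^t$, so $h'(S)=0$ as well.

For $S^*=\Hom_k(S,k)$, we have $h(S^*)\simeq h'(S)^*=0$ and $h'(S^*)\simeq h(S)^*=0$. All injective $S$-modules are direct sums of copies of $S^*$.
\end{proof}

\begin{lem} \label{L-lemma}
There is a four-dimensional $S$-module $L$ such that $h'(L)=0$ and $\dim_kh(L)=6$.
\end{lem}

\begin{proof}
Put $L=U\oplus U'$, where $U$ and $U'$ are two copies of $k^2$ with the standard basis $e_1$, $e_2$. Let the variable in position $(i,j)$ of $A$ act by the matrix unit $e_{ij}\colon U\rarrow U'$ on $U$, and by zero on $U'$. All products of two variables act by zero, so $L$ is an $S$-module.

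Both $A$ and $A^t$ annihilate $U'^2$ and take $U^2$ into $U'^2$. Write an element of $U^2$ as $(u_1,u_2)$ with $u_j=u_{1j}e_1+u_{2j}e_2$. The $i$-th component of its image under $A^t$ is
$$
\sum\nolimits_je_{ji}u_j=\sum\nolimits_ju_{ij}e_j.
$$
So $A^t\colon U^2\rarrow U'^2$ is bijective, and $h'(L)=0$. The $i$-th component of the image under $A$ is
$$
\sum\nolimits_je_{ij}u_j=(u_{11}+u_{22})e_i.
$$
So $A$ has rank one on $L^2$, and $\dim_kh(L)=7-1=6$.
\end{proof}

Now let $P=k[t_1,t_2,\dotsc]$ be the polynomial ring in countably many variables, and put $\Lambda=S\ot_kP$. We make $L$ into a $\Lambda$-module by letting all the $t_i$ act by zero. Denote by $K$ the Koszul complex of the sequence $t_1,t_2,\dotsc$ This is a resolution of $k$ by countably generated free $P$-modules $K_j$, $j\ge0$.

The next proposition replaces $L$ by a module which is free over $P$, without changing $h$ or $h'$.

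\begin{prop} \label{N-prop}
There exist a countable $\Lambda$-module $N$, free over $P$, and a $\Lambda$-module map $N\rarrow L$ inducing isomorphisms $h(N)\simeq h(L)$ and $h'(N)\simeq h'(L)=0$.
\end{prop}

\begin{proof}
Choose a resolution $0\rarrow L\rarrow I^0\rarrow I^1\rarrow\dotsb$ by finite-dimensional injective $S$-modules. Let $C=I\ot_kK$ be the tensor product complex of $\Lambda$-modules, with the terms
$$
C^n=\bigoplus\nolimits_{j\ge0}I^{n+j}\ot_kK_j.
$$
Let $N=Z^0(C)$ be its module of cocycles of degree zero. The augmentation $K\rarrow k$ induces a morphism of complexes $C\rarrow I$, and hence a $\Lambda$-linear map $N\rarrow Z^0(I)=L$.

As a complex of vector spaces, $K=k\oplus K'$, where the kernel $K'$ of the augmentation is contractible. So $N\rarrow L$ is a split epimorphism of $S$-modules with the kernel $Z^0(I\ot_kK')$. This kernel is injective over $S$, since $I\ot_kK'$ is a contractible complex of injective $S$-modules. The assertions about $h$ and $h'$ now follow from Lemmas~\ref{exactness-lemma} and~\ref{L-lemma}.

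To see that $N$ is free over $P$, consider the subcomplexes $K_{\le m}=(K_m\to\dotsb\to K_0)$ of $K$. Put $C_{(m)}=I\ot_kK_{\le m}$ and $C_{(-1)}=0$. The complex $C_{(m)}$ is quasi-isomorphic to $L\ot_kK_{\le m}$, so $H^1(C_{(m)})=0$. Hence there are short exact sequences
$$
0\rarrow Z^0(C_{(m-1)})\rarrow Z^0(C_{(m)})\rarrow Z^m(I)\ot_kK_m\rarrow0,\qquad m\ge0.
$$
The rightmost terms are free $P$-modules, and $N$ is the union of the modules $Z^0(C_{(m)})$. Thus $N$ is free over $P$.
\end{proof}

\section{The F-Totally Acyclic Complex} \label{complex-secn}

In this section, $R=\Lambda\ltimes N^{(\lambda)}$ with $\Lambda$ and $N$ as in Proposition~\ref{N-prop}. This is a commutative ring of cardinality $\lambda$, and it is free as a $P$-module. Consider the doubly unbounded complex
$$
T=\bigl(\dotsb\rarrow R^2\overset A\rarrow R^2\overset A\rarrow R^2\rarrow\dotsb\bigr),
$$
and put $Y=N\ot_RT$.

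\begin{lem} \label{T-lemma}
\textup{(a)} The complex $T$ is Inj-acyclic. \par
\textup{(b)} The inclusion $N^{(\lambda)}\rarrow R$ induces a quasi-isomorphism $Y^{(\lambda)}\rarrow T$. \par
\textup{(c)} The map $N\rarrow L$ induces a quasi-isomorphism $Y\rarrow L\ot_RT$, and $\dim_kH_n(Y)=6$ for all $n$.
\end{lem}

\begin{proof}
The ring $\Lambda$ is free over $S$, so $h(\Lambda)=h'(\Lambda)=0$.

Part~(a): the dual complex $T^\vee=\Hom_R(T,R)$ has the differential $A^t$. It is acyclic, because $h'(R)=h'(\Lambda)\oplus h'(N)^{(\lambda)}=0$. So $E\ot_RT\simeq\Hom_R(T^\vee,E)$ is acyclic for any injective module $E$.

Part~(b): the morphism is injective, and its cokernel $\Lambda\ot_RT$ is acyclic.

Part~(c) follows from Lemma~\ref{L-lemma} and Proposition~\ref{N-prop}.
\end{proof}

We will use the theorem of Spaltenstein~\cite{Spal} that every complex of modules is the target of a quasi-isomorphism from a K-projective complex of projective modules. Tensoring with such a complex preserves quasi-isomorphisms. Choose a resolution $X\rarrow Y$ of this kind over $R$.

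The next lemma is the reason for using infinitely many variables $t_i$. Its first step is a familiar property of the ring $P$; cf.\ Rickard's example~\cite{Ric} of a ring whose injective modules do not generate the derived category.

\begin{lem} \label{X-lemma}
The complex $X$ is Inj-acyclic.
\end{lem}

\begin{proof}
Let $E$ be an injective $R$-module. Then $E$ is injective over $P$, since $R$ is flat over $P$. The complex $K$ is the union of the Koszul complexes $K(t_1,\dotsc,t_m)$. Each of these is a resolution, and is isomorphic to its own dual shifted by $m$. So the homology of $E\ot_PK(t_1,\dotsc,t_m)$ is concentrated in degree $m$. Passing to the direct limit over $m$, we see that $E\ot_PK$ is acyclic.

Put $\overline R=R/(t_1,t_2,\dotsc)$. The complex $R\ot_PK$ is a free resolution of the $R$-module $\overline R$. Hence $\Tor_n^R(E,\overline R)=0$ for all $n\ge0$. Let $Q$ be a free resolution of $E$. Then $Q\ot_R\overline R$ is an acyclic complex of free $\overline R$-modules in nonnegative homological degrees, so it is contractible.

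As $L\ot_RT$ is a complex of $\overline R$-modules, the complex $Q\ot_R(L\ot_RT)$ is contractible, too. Finally, Lemma~\ref{T-lemma}(c) gives quasi-isomorphisms
$$
E\ot_RX\longleftarrow Q\ot_RX\rarrow Q\ot_R(L\ot_RT). \qedhere
$$
\end{proof}

\begin{prop} \label{G-prop}
Let $G$ be the cone of the composition $X^{(\lambda)}\rarrow Y^{(\lambda)}\rarrow T$. Then $G$ is an F-totally acyclic complex of projective $R$-modules, and the complex $N\ot_RG$ is not acyclic.
\end{prop}

\begin{proof}
The complex $G$ is acyclic by Lemma~\ref{T-lemma}(b). It is Inj-acyclic by Lemmas~\ref{T-lemma}(a) and~\ref{X-lemma}.

The complex $N\ot_RG$ is the cone of a morphism $(N\ot_RX)^{(\lambda)}\rarrow Y$. Each homology space of the source is a direct sum of $\lambda$ copies of one vector space, so it is either zero or infinite-dimensional. The homology spaces of $Y$ have dimension~$6$. Hence the morphism is not a quasi-isomorphism.
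\end{proof}

\begin{proof}[Proof of Theorem~A from Section~\ref{intro-A}]
Take $R$ and $G$ as above. Choose $n$ such that $H_n(N\ot_RG)\ne0$, and put $M=\coker(G_{n+1}\to G_n)$. This is the module of cycles in $G_{n-1}$.

We use the embedding $N\subset J$ and the functor $\Theta$ from Section~\ref{small-secn}. The map $J\ot_RM\rarrow J\ot_RG_{n-1}$ is injective, because $G$ is Inj-acyclic. The map $N\ot_RG_{n-1}\rarrow J\ot_RG_{n-1}$ is injective, because $G_{n-1}$ is flat. Computing the kernel of $N\ot_RM\rarrow J\ot_RG_{n-1}$ in two ways, we get, as in~\eqref{homology-as-kernel},
$$
\Theta(M)=\ker(N\ot_RM\rarrow N\ot_RG_{n-1})=H_n(N\ot_RG)\ne0.
$$
Since $\Theta$ preserves direct limits, part~(b) follows from Corollary~\ref{small-cor}(a). Likewise, part~(c) follows from Corollary~\ref{small-cor}(b) and Proposition~\ref{G-prop}.

For part~(a), put $W=J/N$. Any Gorenstein flat module $M'$ satisfies $\Tor_1^R(J,M')=0$, and therefore $\Tor_1^R(W,M')\simeq\Theta(M')$. This module is nonzero for $M'=M$. It vanishes for $\lambda$-small $M'$ by Corollary~\ref{small-cor}(a). The class of all modules annihilated by $\Tor_1^R(W,{-})$ is closed under direct limits, extensions, and direct summands, which gives the remaining assertions.
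\end{proof}

\section{Modules of Finite Flat Dimension} \label{flat-dim-secn}

Here the idea of Section~\ref{small-secn} is applied to $\lambda$ direct factors of a ring instead of $\lambda$ square-zero ideals.

\begin{proof}[Proof of Theorem~B from Section~\ref{intro-B}]
Put $D=k[x]/(x^2)$. Let $R\subset k[x]\times D^\lambda$ be the subring of all elements $(f,(f_\alpha)_{\alpha<\lambda})$ such that $f_\alpha$ is the residue class of $f$ for all but finitely many $\alpha$. This is a $k[x]$-algebra of cardinality $\lambda$.

Let $e_\alpha\in R$ be the idempotent of the coordinate $\alpha$, so $e_\alpha R\simeq D$. The kernel of $R\rarrow k[x]$ is generated by these idempotents. Hence $k[x]$ is a flat $R$-module, and the simple $R$-module $k=k[x]/(x)$ has flat dimension at most one. It is not flat, as it is not flat over $k[x]$.

Suppose that $k$ is a direct limit of $\lambda$-small modules of finite flat dimension. The module $R/xR$ is finitely presented, so the surjection $R/xR\rarrow k$ factors through one of these modules, say $M$. Applying $k[x]\ot_R{-}$, we see that $k$ is a direct summand of the $k[x]$-module $\overline M=k[x]\ot_RM$.

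Choose a presentation of $M$ with fewer than $\lambda$ relations. There is an index $\alpha$ such that all the coefficients $(f,(f_\beta))$ of the relations satisfy $f_\alpha=f\bmod x^2$. For this $\alpha$, the $D$-modules $e_\alpha M$ and $D\ot_{k[x]}\overline M$ have the same presentation. So $k$ is a direct summand of $e_\alpha M$, and $e_\alpha M$ has infinite flat dimension over $D$. But $D$ is a direct factor of $R$, and $M$ has finite flat dimension over $R$. This is a contradiction.
\end{proof}

\section{Countably Generated Inj-Acyclic Subcomplexes} \label{positive-secn}

In this section $R$ is an associative ring. We show that Inj-acyclicity, unlike acyclicity, is always inherited by sufficiently many countably generated subcomplexes. The argument is a closure procedure in the manner of~\cite{Kap}.

\begin{lem} \label{witness-lemma}
Let $F$ be an Inj-acyclic complex of free left $R$-modules with bases $B_n\subset F_n$. For every finite subset $U\subset B_n$, there is a finite subset $w(U)\subset B_{n+1}$ with the following property. For any injective right $R$-module $E$, every cycle in $E\ot_RF_n$ supported on $U$ is the boundary of an element supported on $w(U)$.
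\end{lem}

\begin{proof}
The differential restricts to a map $R^{(U)}\rarrow R^{(U')}$ for some finite subset $U'\subset B_{n-1}$. Let $C$ be the cokernel of the dual map of right modules. The cycles in $E\ot_RF_n$ supported on $U$ correspond, naturally in $E$, to the homomorphisms $C\rarrow E$.

Embed $C$ into an injective right module $E_0$, and let $z_0\in E_0\ot_RF_n$ be the corresponding cycle. By assumption, $z_0$ is the boundary of some element $y_0$. Let $w(U)$ be the support of $y_0$. Any homomorphism $C\rarrow E$ extends to a homomorphism $g\colon E_0\rarrow E$. The corresponding cycle is $(g\ot1)(z_0)$, which is the boundary of $(g\ot1)(y_0)$.
\end{proof}

\begin{prop} \label{subcomplex-prop}
Let $G$ be an Inj-acyclic complex of projective left $R$-modules. Then any countable set of elements of $G$ is contained in an Inj-acyclic subcomplex $G'\subset G$ such that $G'_n$ is a countably generated direct summand of $G_n$ for every $n$.
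\end{prop}

\begin{proof}
Adding to $G$ a contractible complex of free modules of sufficiently large infinite rank, we obtain an Inj-acyclic complex of free modules $F$. Let $e\colon F\rarrow F$ be the projection onto $G$. Choose bases $B_n\subset F_n$.

There are countable subsets $B'_n\subset B_n$ which contain the supports of the given elements and satisfy two conditions:
\begin{itemize}
\item for $\beta\in B'_n$, the support of $e(\beta)$ lies in $B'_n$, and the support of the boundary of $\beta$ lies in $B'_{n-1}$;
\item for every finite subset $U\subset B'_n$, one has $w(U)\subset B'_{n+1}$.
\end{itemize}
Indeed, one closes the initial supports under these operations in countably many steps. The subsets $B'_n$ span a subcomplex $F'\subset F$ preserved by $e$. It is Inj-acyclic by Lemma~\ref{witness-lemma}.

Put $G'=e(F')$. This complex is a direct summand of $F'$, so it is Inj-acyclic with countably generated terms. Each $G'_n$ is a direct summand of $F_n$, and hence of $G_n$.
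\end{proof}

For part~(b) of Theorem~C we need two known results. The first is due to \v Saroch and \v S\v tov\'\i\v cek.

\begin{thm} \label{SS-thm}
Over any ring, the class of Gorenstein flat modules is closed under extensions. Every Gorenstein flat module $M$ fits into a short exact sequence $0\rarrow M\rarrow F\rarrow V\rarrow0$ with $F$ flat and $V$ a PGF module.
\end{thm}

\begin{proof}
See~\cite[Theorem~4.11 and Corollary~4.12]{SS}.
\end{proof}

The second is due to Positselski.

\begin{prop} \label{closure-prop}
Let $\sS$ be a class of modules closed under extensions. Suppose that the functors $\Hom_R(V,{-})$ and $\Ext^1_R(V,{-})$ preserve $\aleph_1$-direct limits for all $V\in\sS$. Then the class of all $\aleph_1$-direct limits of modules from $\sS$ is closed under extensions and direct summands.
\end{prop}

\begin{proof}
For extensions, see~\cite[Proposition~6.6]{Pgen}. By~\cite[Proposition~6.1]{Pgen}, a module belongs to this class if and only if all maps into it from countably presented modules factor through modules from $\sS$. This condition passes to direct summands.
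\end{proof}

\begin{proof}[Proof of Theorem~C from Section~\ref{intro-C}]
Suppose first that there is a finite injective resolution $0\rarrow R\rarrow E^0\rarrow\dotsb\rarrow E^m\rarrow0$ of the right module $R$. Tensoring it with an Inj-acyclic complex of projective modules $G$ gives a finite coresolution of $G$ by acyclic complexes. So $G$ is acyclic, as claimed.

Part~(a): let $M=Z_0(G)$, where $G$ is an F-totally acyclic complex of projective modules. We construct a continuous chain of subcomplexes $G^\alpha\subset G$, starting from $G^0=0$. At every stage, both $G^\alpha$ and $G/G^\alpha$ will be Inj-acyclic complexes of projective modules.

To keep the quotients projective at limit stages, we fix $F$, $e$, the bases $B_n$, and the function $w$ from the proof of Proposition~\ref{subcomplex-prop} only as far as the first three are concerned, and work with subsets of the bases. Suppose that $F^\alpha\subsetneq F$ is an Inj-acyclic subcomplex preserved by $e$ and spanned by basis elements. Then $F/F^\alpha$ is an Inj-acyclic complex with induced bases and an induced idempotent endomorphism. Apply Lemma~\ref{witness-lemma} and the closure procedure to this quotient. We get a nonzero Inj-acyclic subcomplex preserved by $e$ and spanned by countably many basis elements. Let $F^{\alpha+1}$ be its preimage in $F$. Start from $F^0=0$, take unions at limit ordinals, and put $G^\alpha=e(F^\alpha)$.

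The chain $(G^\alpha)$ exhausts $G$. The complexes $G^\alpha$ and $G^{\alpha+1}/G^\alpha$ are direct summands of $F^\alpha$ and $F^{\alpha+1}/F^\alpha$. So they are Inj-acyclic complexes of projective modules, and they are acyclic by the assumption on $R$. Hence the submodules $Z_0(G^\alpha)$ form a filtration of $M$ with the factors $Z_0(G^{\alpha+1}/G^\alpha)$. These factors are countably presented PGF modules.

Part~(b): let $\sS$ be the class of all Gorenstein flat modules having a resolution by countably generated projective modules. It is closed under extensions by Theorem~\ref{SS-thm} and the horseshoe lemma, so Proposition~\ref{closure-prop} applies to it. Denote by $\sC$ the class of $\aleph_1$-direct limits of modules from $\sS$.

All flat modules belong to $\sC$. Indeed, write a flat module as the direct limit of a system of finitely generated free modules. It is the $\aleph_1$-direct limit of the direct limits of the countable directed subsystems. The latter modules belong to $\sS$, as their telescope resolutions show.

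All PGF modules belong to $\sC$ as well. For an F-totally acyclic complex of projective modules $G$, the subcomplexes $G'$ as in Proposition~\ref{subcomplex-prop} form an $\aleph_1$-directed family with union $G$. They are acyclic by assumption, so $Z_0(G')\in\sS$.

Now let $M$ be Gorenstein flat, and take a sequence $0\rarrow M\rarrow F\rarrow V\rarrow0$ as in Theorem~\ref{SS-thm}. There is a short exact sequence $0\rarrow V'\rarrow Q\rarrow V\rarrow0$ with $Q$ projective and $V'$ a PGF module. The pullback of $F\rarrow V$ and $Q\rarrow V$ is isomorphic to $M\oplus Q$. So we obtain a short exact sequence
$$
0\rarrow V'\rarrow M\oplus Q\rarrow F\rarrow0
$$
with $V'$, $F\in\sC$. By Proposition~\ref{closure-prop}, $M\in\sC$.
\end{proof}

\begin{rem} \label{noncoherent-remark}
Consider the quiver with three vertices, one arrow $r\colon1\to2$, and uncountably many arrows $y_\alpha\colon2\to3$. Let $B$ be its path algebra over $k$ modulo the relations $y_\alpha r=0$. Then $B$ has global dimension two on both sides, and the left ideal $Br$ is not countably presented.

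Put $R=B[\varepsilon]/(\varepsilon^2)$. The left ideal $Rr$ is not countably presented either, so $R$ is not left countably coherent. The right module $R\simeq\Hom_B(R,B)$ has injective dimension at most two. Thus Theorem~C applies to $R$, while items (1) and~(2) of Section~\ref{intro-known} do not. The $R$-module $B$ is a PGF module which is not flat.
\end{rem}

\end{document}
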